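# Sharp Radiative Decay of Bubble Oscillations, Uniformly in the Mach Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the linearized motion of a spherical gas bubble in an inviscid, compressible liquid with surface tension. Shapiro and Weinstein proved that smooth perturbations of the bubble surface decay exponentially at each fixed Mach number. Costin, Tanveer and Weinstein found the asymptotics of the rate. We determine the norm of the localized solution operator on the energy space, up to absolute constants, for all times and all values of the physical parameters. Modulo translations, it is comparable to $\min\{1,e^{-\Gamma(t-t_*)}\}$, where $\Gamma$ is the resonance gap and $t_*$ is the length of a ray tangent to the bubble. The upper bound holds in each spherical harmonic degree with the exact rate of that degree, for which we give a uniform formula. The delay $t_*$ is the threshold for norm convergence of the resonance expansion, and the best constant tends to $1$ in the incompressible limit. No smoothness is required: a distributional perturbation of the surface instantly becomes Gevrey regular.

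## 1. Introduction

A gas bubble at rest in a liquid with surface tension is a sphere. If the liquid is compressible, a disturbed bubble emits sound and relaxes, although the total energy is conserved. In this paper we find the sharp form of this relaxation in the linear approximation.

**Background:** Building on work of Wilcox [13] and Tokita [12] for the rigid sphere, Shapiro and Weinstein [11, Theorem 5.1] obtained pointwise exponential decay and resonance expansions. Their theorem assumes that the liquid is initially undisturbed and that the surface perturbation satisfies
$$\sum_{l,m}(1+l)^{13/6}|\beta_l^m(0)|<\infty .$$
The dependence of the constant on the Mach number $\epsilon$ is not controlled. Costin, Tanveer and Weinstein [2] proved that the rate is asymptotic to $A\epsilon^{-3}\mathrm{We}\,e^{-B\,\mathrm{We}/\epsilon^2}$ with $B\approx0.26924$, and quoted the decay estimate in the same form.

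More recently, Zou [14] proved almost global existence for the spherically symmetric nonlinear problem. Li and Sini [8] studied well-posedness and resonance branches for a linear model that retains the acoustics of the gas. To our knowledge, no decay estimate with the exact rate and a parameter-independent constant was previously known for non-spherical perturbations.

### 1.1. PDEs for the linearized bubble

The velocity potential $\Psi$ and the radial displacement $\beta$ of the surface satisfy [11, §1.1]
$$\epsilon^2\Psi_{tt}=\Delta\Psi\quad(r>1),\qquad \Psi_r=\beta_t,\quad \Psi_t=\sum_l\hat r_l\beta_l\quad(r=1).\tag{1.1}$$
Here $\beta_l$ is the component of $\beta$ of spherical harmonic degree $l$, and
$$\hat r_0=\tfrac{3\gamma}{2}\mathrm{Ca}+\tfrac{2(3\gamma-1)}{\mathrm{We}}>0,\qquad \hat r_l=\tfrac{(l-1)(l+2)}{\mathrm{We}}\quad(l\ge1).$$
The parameters are the Weber number $\mathrm{We}$, the cavitation number $\mathrm{Ca}$ and the polytropic exponent $\gamma$. We do not impose the center of mass constraint $\beta_1=0$.

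We measure time in units of $\epsilon$ and set $\psi=\epsilon\Psi$. Then
$$\psi_{tt}=\Delta\psi\quad(r>1),\qquad \psi_r=\beta_t,\quad \psi_t=\sum_l a_l\beta_l\quad(r=1),\qquad a_l=\epsilon^2\hat r_l.\tag{1.2}$$
A decay rate $\Gamma$ for (1.2) is the rate $\Gamma/\epsilon$ for (1.1).

### 1.2. Overview of results and discussion

Let $U(t)$ be the solution operator on the energy space. Let $P_R$ be the localization to $r\le R$, and let $\Pi$ be the projection onto uniformly translating spheres (Section 2). Let $\Gamma_l$ be the resonance gap in degree $l$ and $\Gamma=\min_l\Gamma_l$ (Section 3). Put
$$t_*=\sqrt{R^2-1}+\sqrt{R'^2-1}.$$

1. **The decay law (Theorem 5.1).** With absolute constants $c,C>0$,
$$c\min\{1,e^{-\Gamma(t-t_*)}\}\le\|P_{R'}(U(t)-\Pi)P_R\|\le C\min\{1,e^{-\Gamma(t-t_*)}\},\qquad t\ge0.$$
The upper bound holds for all $R,R'\ge1$ and the lower bound for $R,R'\ge6$. No derivatives are lost. As $\epsilon^2/\mathrm{We}\to0$, one may take $C=1+o(1)$.

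2. **Each degree separately (Theorem 5.1).** In degree $l$ the upper bound holds with $\Gamma_l$ in place of $\Gamma$, and $C$ is still absolute. The resonance expansion converges in operator norm for $t>t_*$. When $R,R'>1$, it does not converge for $t<t_*$.

3. **Surface perturbations (Theorem 5.2).** For the data of [11], the surface decays at the rate of [11] in every Sobolev norm, with no loss and an absolute constant. For the pointwise bound on $\Psi$, the exponent $13/6$ drops to $3/2$ and the constant is uniform in $\epsilon\le1$. Any distributional surface perturbation is of Gevrey class 3 for $t>0$.

4. **Resonance widths (Theorem 3.3).** One formula gives $\Gamma_l$, up to absolute constants, for all $l\ge2$ and all $\epsilon$. It contains the regimes treated in [2] and [11], and the transition between them at $l\asymp\epsilon^{-3}\mathrm{We}^{3/2}$.

We represent the solution through the scattering matrix, in the spirit of Lax and Phillips [7]. We then bound that matrix on one suitably chosen line in the lower half plane, using Olver's asymptotics [9]. Cube-root resonance gaps and Gevrey 3 regularity are familiar from scattering by convex obstacles [1, 4, 5].

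We use no estimate from [11]. In particular, the residue bound $O(l^{-4/3})$ in Section 5 of its arXiv version cannot hold at all $l+2$ poles, since the residues sum to $1$.

**Some future directions:** Our absolute constants come from a compactness argument and are not explicit. The nonlinear stability question raised in [11] is not addressed here.

### 1.3. Notation

We write $\nu=l+\frac12$, $\mu=(\nu/2)^{1/3}$, $a=a_l$, $z=x+iy$ and $g^*(z)=\overline{g(\bar z)}$. Unless stated otherwise, $c$, $C$ and the constants in $\asymp$ are absolute.

## 2. Conservation of Energy

The conserved energy of a state $f=(\psi,\psi_t,\beta)$ is
$$\|f\|^2=\int_{r>1}\big(|\psi_t|^2+|\nabla\psi|^2\big)+\sum_la_l\|\beta_l\|_{L^2(S^2)}^2 .$$
Let $\mathcal H$ be the space of states of finite energy with $\psi\in L^6$. The translation $\beta_1$ is omitted from the state; it is recovered from $\beta_t=\psi_r$.

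For the coefficients of one spherical harmonic $Y_l^m$, put
$$v_1=r\psi_t,\qquad v_2=r\psi_r+(l+1)\psi,\qquad b_1=\sqrt{l+1}\,\psi(1),\qquad b_2=\sqrt a\,\beta .$$
Integration by parts gives
$$\int_1^R\big(r^2|\psi_r|^2+l(l+1)|\psi|^2\big)dr=\int_1^R|v_2|^2dr+|b_1|^2-(l+1)R|\psi(R)|^2.\tag{2.1}$$
Thus this sector of $\mathcal H$ is $L^2(1,\infty)^2\oplus\mathbb C^2$. With $\omega=\sqrt{a(l+1)}$, system (1.2) becomes $\partial_tf=\mathcal Lf$, where
$$\mathcal Lf=\Big(v_2'-\frac lrv_2,\ \ v_1'+\frac lrv_1,\ \ \omega b_2,\ \ -\omega b_1+\sqrt a\,v_2(1)\Big).$$
The domain is given by $v\in H^1$ and $v_1(1)=\sqrt a\,b_2$.

Let $P_R$ multiply $(v_1,v_2)$ by the indicator function of $\{r\le R\}$. This is the orthogonal projection onto the states with $\psi_t=\Delta\psi=0$ for $r>R$. Its range contains all states supported in $r\le R$. By (2.1), $\|P_Rf\|^2$ dominates the energy of $f$ in $r\le R$, including the surface energy.

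If $f$ and $g$ satisfy the boundary condition, then
$$\langle P_R\mathcal Lf,g\rangle+\langle P_Rf,\mathcal Lg\rangle=\big(v_1^f\,\overline{v_2^g}+v_2^f\,\overline{v_1^g}\big)(R).\tag{2.2}$$
The same integration by parts shows that $\mathcal L^*=-\mathcal L$, so $U(t)=e^{t\mathcal L}$ is unitary. It also gives finite propagation speed: $U(t)P_R=P_{R+|t|}U(t)P_R$.

For $l=1$ we have $a=0$. Then $b_2$ is absent and $b_1$ is conserved. The states with only $b_1\ne0$ are the translating spheres $\psi=r^{-2}Y_1^m$, $\beta=-2tY_1^m$. Let $\Pi$ be the orthogonal projection onto their span, and let $U_l(t)$ be the part of $U(t)-\Pi$ of degree $l$. From now on we drop $b_1$ when $l=1$.

## 3. The Scattering Resonance Problem

Let $u=u_l(z)=zh_l^{(1)}(z)$ and $u_{-1}=e^{iz}$. Define
$$n=\frac{u_{l-1}}{u_l},\qquad G=zn-(l+1),\qquad D=z^2+aG,\qquad F=uD,\qquad S=\frac{F^*}{F},$$
$$N=uu^*,\qquad J=\operatorname{Im}(\bar u_lu_{l-1})=|u|^2\operatorname{Im}n .$$
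Here $G$ is the function $G_l$ of [11]. The properties of $n$, $N$ and $J$ that we need are in Appendix A.

The outgoing wave $e^{-izt}h_l^{(1)}(zr)Y_l^m$ solves (1.2) exactly when $F(z)=0$. The *resonances of degree $l$* are the nonzero roots of the polynomial $z^le^{-iz}F$, which has degree $l+2$. They are symmetric under $z\mapsto-\bar z$.

For $l=1$ the only resonance is $-i$. For $l\neq1$ the resonances are the zeros of $D$. They lie in the open lower half plane, because Lemma A.1 gives
$$\operatorname{Im}(D/z)\ge y+a\operatorname{Im}n>0\qquad(y\ge0,\ z\ne0).\tag{3.1}$$

For $l\ge1$, let $\Gamma_l$ be the distance from the resonances of degree $l$ to $\mathbb R$. Let $\Gamma_0$ be the smaller of $3/2$ and the corresponding distance for $l=0$. This truncation avoids the double root $z=-2i$, which occurs at $a_0=4$. Put
$$\Gamma_\star=\min_{l\ne1}\Gamma_l,\qquad\Gamma=\min_l\Gamma_l=\min\{1,\Gamma_\star\}.$$

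**Proposition 3.1.** *For $l\ge2$ and $a>0$, every resonance with $\operatorname{Im}z=-\Gamma_l$ is simple. The zeros of $G$ are simple. Moreover $\Gamma_2<3/2$.*

Hence the truncation affects neither $\Gamma$ nor $\Gamma_\star$, and $\Gamma_\star/\epsilon$ is the rate $|\operatorname{Im}\lambda_\star(\epsilon)|$ of [11].

**Theorem 3.2 (Resonances near the real axis).** *There is an absolute constant $C$ such that, for each $l$ and $a$, some $\sigma\ge\max\{\Gamma_l,\nu^{1/3}/C\}$ has the following properties.*

*(i) The strip $-\sigma\le\operatorname{Im}z\le0$ contains at most $C$ resonances $z_j=x_j-iy_j$, none on its boundary. They are simple and satisfy*
$$|z_j-\bar z_k|\le C|z_j-z_k|\quad(j\ne k),\qquad C|z_j|\ge\min\{\nu,\sqrt{a\nu}\}.$$

*(ii) On the line $\operatorname{Im}z=-\sigma$, both $|u^*/u|\le C$ and $|D^*/D|\le C$.*

*(iii) For all $R\ge1$,*
$$|u^*/u|(z)\le Ce^{2\sigma\sqrt{R^2-1}}J(R\bar z)\quad(\operatorname{Im}z=-\sigma),\qquad 1\le Ce^{2y_j\sqrt{R^2-1}}J(R\bar z_j).$$

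**Theorem 3.3 (Resonance widths).** *For $l\ge2$, define $\alpha>0$ by $\sinh2\alpha=2\nu/a$, and put $T=\tanh\alpha$.*

*(i) For all $l\ge2$ and $a>0$,*
$$\Gamma_l\asymp\frac{\nu T^2+\nu^{1/3}}{\cosh\alpha}\,e^{-2\nu(\alpha-T)}.$$

*(ii) As $\nu T^3\to\infty$,*
$$\Gamma_l=(1+o(1))\frac{\nu}{\cosh\alpha}\,\frac{T^2}{1+T^2}\,\exp\Big(\frac{2T^2-1}{1+T^2}-2\nu(\alpha-T)\Big).$$

*(iii) Along any sequence of pairs $(l,a)$, $l\ge0$, with $\Gamma_l\to0$, all resonances but two stay bounded away from $\mathbb R$. The remaining two, $z_1$ and $-\bar z_1$, satisfy $y_1/|z_1|\to0$.*

Let $\delta=\epsilon^2/\mathrm{We}$, so that $a_l=\delta(\nu^2-\frac94)$ for $l\ge1$. Part (i) gives $\Gamma_l\asymp l^{1/3}$ for $l\ge\max\{2,\delta^{-3/2}\}$. In particular the minima above exist, and
$$\Gamma_l\ge c_\delta\,l^{1/3}\quad\text{for all }l.\tag{3.2}$$
As a check, for large $l$ the exponent $2\nu(\alpha-T)$ is asymptotic to $4(\alpha-\tanh\alpha)/(\delta\sinh2\alpha)$. Its maximum over $\alpha$ is $0.26924\ldots/\delta$, in agreement with [2].

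The three results above are proved in Sections 6–8.

## 4. A Representation of the Localized Solution Operator

We work in one sector. For $f=(v_1,v_2,b_1,b_2)$, let $f^\dagger=(-\bar v_1,\bar v_2,\bar b_1,-\bar b_2)$.

**Proposition 4.1.** *To each $f=P_Rf$ there corresponds a meromorphic function $c_f$, holomorphic for $y\ge0$, such that $c_f=-Sc_{f^\dagger}^*$ and, for $y>0$,*
$$\int_{\mathbb R}|c_f(z)|^2J(Rz)\,dx\le\pi\|f\|^2,\qquad |c_f(z)|^2J(Rz)\le\frac{\|f\|^2}{y}.\tag{4.1}$$
*If also $g=P_{R'}g$, then*
$$\langle U_l(t)f,g\rangle=\frac1\pi\int_{\mathbb R}e^{-ixt}c_f(x)c_g^*(x)\,dx.\tag{4.2}$$

*Proof.* For $y>0$ let $\phi(z)=(-iz-\mathcal L)^{-1}f$, the Laplace transform of $U_l(t)f$. For $r>R$ it is a square integrable solution of the homogeneous system. Hence there it equals $c_f(z)E_z$, where
$$E_z(r)=\big(-iu_l(zr),\,u_{l-1}(zr)\big).$$

Let $e_z$ be the solution of $\mathcal Le_z=-ize_z$ with
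$$v(1)=(-iaz,\ \omega^2-z^2),\qquad b=\sqrt a\,(\omega,\,-iz).$$
It satisfies the boundary condition and is entire in $z$. The form on the right of (2.2), evaluated on $E_z$ and $e_{\bar z}$, is independent of the radius, and at $r=1$ it equals $iF(z)$. Applying (2.2) to $\phi$ and $e_{\bar z}$ therefore gives
$$c_f=iI_f/F,\qquad I_f(z)=\langle f,e_{\bar z}\rangle .\tag{4.3}$$
The function $I_f$ is entire. For $l=1$, both $I_f$ and $F=z^2u$ contain a factor $z^2$, which cancels. Since $e_{\bar z}^\dagger=e_z$, we have $I_f=I_{f^\dagger}^*$, and so $c_f=-Sc_{f^\dagger}^*$.

The system for $E_z$ gives $\partial_rJ(zr)=-y|E_z(r)|^2$. Thus
$$y\|\phi\|^2=y\|P_R\phi\|^2+|c_f(z)|^2J(Rz).\tag{4.4}$$
By the spectral theorem, $\|\phi\|\le\|f\|/y$ and $y\int\|\phi\|^2dx=\pi\|f\|^2$. This proves (4.1).

By (4.3), $c_f(z)E_z(R)$ is locally bounded up to the real axis, including at $z=0$. Solving the system from $r=R$ down to $r=1$ shows that $P_R\phi$ is locally bounded too. Since $J=1$ on $\mathbb R\setminus\{0\}$, (4.4) shows that $y\|\phi\|^2$ is locally bounded and tends to $|c_f(x)|^2$ almost everywhere as $y\downarrow0$. By Stone's formula, the spectral measure of $f$ is $\pi^{-1}|c_f|^2dx$. Polarization gives (4.2). ∎

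We now move the contour in (4.2) to the line of Theorem 3.2. The function $S$ is $e^{-2iz}$ times a rational function, and it is bounded near infinity in the strip. By (4.1) and the bound $J\ge e^{-2y}$, the product $c_{f^\dagger}^*c_g^*$ is integrable over the strip. So the vertical sides contribute nothing along a suitable sequence, and
$$\langle U_l(t)f,g\rangle=2i\sum_je^{-iz_jt}\,(\operatorname{Res}_{z_j}S)\,c_{f^\dagger}^*(z_j)c_g^*(z_j)-\frac1\pi\int_{\operatorname{Im}z=-\sigma}e^{-izt}S\,c_{f^\dagger}^*c_g^*\,dz.\tag{4.5}$$

The function $S\prod_k(z-z_k)/(z-\bar z_k)$ is bounded and holomorphic in the strip. Its modulus is $1$ on $\mathbb R$ and at most $C$ on the lower edge, by Theorem 3.2(ii). The three lines theorem and Theorem 3.2(i) give
$$|\operatorname{Res}_{z_j}S|\le2y_j\,C^{y_j/\sigma}\prod_{k\ne j}\frac{|z_j-\bar z_k|}{|z_j-z_k|}\le C'y_j .\tag{4.6}$$

## 5. Linearized Bubble Dynamics: Decay Estimates and Resonance Expansion

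For $R,R'\ge1$ put
$$\mathcal N_l(t)=\|P_{R'}U_l(t)P_R\|,\qquad \mathcal N(t)=\|P_{R'}(U(t)-\Pi)P_R\|=\sup_l\mathcal N_l(t)\le1 .$$

**Theorem 5.1.** *There are absolute constants $c,C>0$ such that the following hold for all values of the parameters and all $t\ge0$.*

*(i) **Decay estimates:** For every $l\ge0$,*
$$\mathcal N_l(t)\le Ce^{-\Gamma_l(t-t_*)},\qquad\mathcal N(t)\le Ce^{-\Gamma(t-t_*)}.$$

*(ii) **Lower bounds:** If $R,R'\ge6$, then*
$$\mathcal N(t)\ge c\min\{1,e^{-\Gamma(t-t_*)}\},\qquad\mathcal N_l(t)\ge ce^{-\Gamma_l(t+4)}\quad(l\ge1).$$

*(iii) **Resonance expansion:** For $t>t_*$, $f=P_Rf$ and $g=P_{R'}g$ in one sector,*
$$\langle U_l(t)f,g\rangle=-2i\sum\operatorname{Res}\big(e^{-izt}c_fc_g^*\big),$$
*where the sum is over the resonances of degree $l$. The series $\sum_lP_{R'}U_l(t)P_R$ converges in operator norm, and the terms with $l>l_0$ contribute at most $C\exp(-c_\delta l_0^{1/3}(t-t_*))$. If $R,R'>1$ and $t<t_*$, then $\limsup_l\mathcal N_l(t)=1$.*

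*(iv) **Incompressible limit:** The best constant in the estimate for $\mathcal N$ in (i) tends to $1$ as $\epsilon^2/\mathrm{We}\to0$.*

*Proof.* **Part (i).** We may assume $t\ge t_*$ and $\|f\|=\|g\|=1$. On the line $\operatorname{Im}z=-\sigma$, Theorem 3.2(ii) and (iii) give
$$|S|\le C|u^*/u|\le Ce^{\sigma t_*}J(R\bar z)^{1/2}J(R'\bar z)^{1/2}.$$
By the Cauchy–Schwarz inequality and (4.1), the integral in (4.5) is at most $Ce^{-\sigma(t-t_*)}$.

At a resonance, (4.1) and Theorem 3.2(iii) give
$$|c_{f^\dagger}^*(z_j)c_g^*(z_j)|\le Ce^{y_jt_*}/y_j .$$
By (4.6), the $j$th term of (4.5) is at most $Ce^{-y_j(t-t_*)}$. There are at most $C$ terms, and $y_j,\sigma\ge\Gamma_l$. This proves (i).

**Part (ii).** Let $z$ be a resonance with $\operatorname{Im}z=-\Gamma_l$. Let $\psi^0=e^{-izt}h_l^{(1)}(zr)Y_l^m$ be the corresponding solution of (1.2), and let $f^0$ be its state at $t=0$. Fix a smooth function $\varphi(r)$ that vanishes near $r\le1$ and equals $1$ for $r\ge2$. Then
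$$(\partial_t^2-\Delta)(\varphi\psi^0)=e^{-izt}q,$$
where $q$ is supported in $r\le2$. By (2.1) and the identity $(r^{l+1}\psi)'=r^lv_2$, we have
$$\|q\|_{L^2}\le C\|\psi^0(0)\|_{H^1(1<r<2)}\le C\|P_2f^0\| .$$

The function $\varphi\psi^0$ is the retarded potential of $e^{-izt}q$ in $\mathbb R^3$. This is clear for $\operatorname{Im}z>0$, and it follows for all $z\ne0$ by analytic continuation. Let $V$ be the retarded potential of $\mathbf 1_{t>-4}\,e^{-izt}q$. By Huygens' principle, $V=\varphi\psi^0$ for $r<t+2$, and $V=0$ for $r>t+6$.

Therefore $(1-\varphi)\psi^0+V$ solves (1.2) for $t\ge0$ and equals $\psi^0$ for $r\le2$. Its initial state $f$ satisfies $f=P_6f$ and $\Pi f=0$. The energy inequality for $V$ gives $\|f\|\le Ce^{4\Gamma_l}\|P_2f^0\|$. Since $\|P_2U(t)f\|=e^{-\Gamma_lt}\|P_2f^0\|$, we obtain the bound for $\mathcal N_l$.

Now choose $l$, possibly $0$, with $\Gamma_l=\Gamma\le1$. This gives $\mathcal N(t)\ge ce^{-\Gamma t}$ when $R=R'=6$. For larger radii, choose $0\le s\le R-6$ and $0\le s'\le R'-6$ with $s+s'=\min\{t,R+R'-12\}$. Test $U(t)-\Pi$ on $U(-s)P_6f$ and $U(s')P_6g$. By finite propagation speed,
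$$\mathcal N(t)\ge\|P_6(U(t-s-s')-\Pi)P_6\|\ge ce^{-\Gamma(t-R-R'+12)_+}.$$
Since $t_*\le R+R'$ and $\Gamma\le1$, this proves (ii).

**Part (iii).** Fix $l$ and move the contour to $\operatorname{Im}z=-\sigma$ with $\sigma\to\infty$. There $|S|\le Ce^{-2\sigma}$. By (4.1) and $J\ge e^{-2y}$, the integral is $O(e^{-\sigma(t-R-R'+2)})$. This tends to zero, because $t>t_*\ge R+R'-2$. The bound on the tail follows from (i) and (3.2).

For $t<t_*$ we use a standard wave packet argument, as in [10]. For some $b>1$, the line $\{\mathbf x_2=b,\ \mathbf x_3=0\}$ contains a segment of length $t$ that starts in $r<R$ and ends in $r<R'$. Let $\varphi$ be a bump function with small support near its starting point, and put
$$\psi_k(s,\mathbf x)=k^{-1}e^{ik(\mathbf x_1-s)}\varphi(\mathbf x-s\mathbf e_1).$$
For $0\le s\le t$ these functions vanish near the bubble. They have energy of order one and solve the wave equation up to $O(1/k)$ in $L^2$. So their initial states $f_k$ satisfy $\|P_{R'}U(t)P_Rf_k\|/\|f_k\|\to1$.

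Since $\mathbf x_2\ne0$ on the support, integration by parts in the azimuthal angle shows that each fixed spherical harmonic component of $f_k$ tends to zero. Hence $\limsup_l\mathcal N_l(t)=1$.

**Part (iv).** Taking $t=0$ and $R=R'=1$ shows that the constant is at least $1$. For the upper bound, consider any sequence of parameters, radii, times and degrees with $\delta\to0$ and $s=t-t_*\ge0$. Then $\Gamma\le\Gamma_2\to0$ by Theorem 3.3(i). If $\Gamma_l/\Gamma\to\infty$, then
$$\mathcal N_l\le\min\{1,Ce^{-\Gamma_ls}\}\le C^{\Gamma/\Gamma_l}e^{-\Gamma s}=(1+o(1))e^{-\Gamma s}.$$

Otherwise we pass to a subsequence on which $\Gamma_l\to0$, and apply Theorem 3.3(iii). By the proof of (i), the terms of (4.5) other than those at $z_1$ and $z_2=-\bar z_1$ contribute at most $Ce^{-c's}$, with $c'>0$ fixed along the sequence. The first inequality in (4.6) gives $|\operatorname{Res}_{z_j}S|\le(2+o(1))y_1$ for $j=1,2$.

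By (4.1), $e^{iRz}c_f$ belongs to the Hardy space $H^2$ of the upper half plane, with squared norm at most $\pi\|f\|^2$. The reproducing kernels at $\bar z_1$ and $\bar z_2$ have squared norm $(4\pi y_1)^{-1}$. After normalization, their inner product has modulus $y_1/|z_1|\to0$. Hence
$$4y_1\sum_{j=1,2}|c_f^*(z_j)|^2\le(1+o(1))e^{2Ry_1}\|f\|^2 .$$
Since $R+R'\le t_*+2$, we conclude that $\mathcal N_l\le(1+o(1))e^{-\Gamma s}+Ce^{-c's}$. For $s\ge\Gamma^{-1/2}$ the last term is $o(e^{-\Gamma s})$. For smaller $s$ we use $\mathcal N_l\le1\le e^{\sqrt\Gamma}e^{-\Gamma s}$. ∎

Kato's $TT^*$ argument [6], applied to (i), also covers data that are not localized:
$$\int_{\mathbb R}\|P_R(U(t)-\Pi)f\|^2dt\le C(R+\Gamma^{-1})\|f\|^2\qquad(f\in\mathcal H).$$

We now turn to the initial data of [11].

**Theorem 5.2.** *Let $\psi(0)=\psi_t(0)=0$ and $\beta_1(0)=0$.*

*(i) We have $\beta_l(t)=m_l(t)\beta_l(0)$ with $|m_l(t)|\le Ce^{-\Gamma_lt}$. Hence, for every $s\in\mathbb R$,*
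$$\|\beta(t)\|_{H^s}\le Ce^{-\Gamma_\star t}\|\beta(0)\|_{H^s}.$$
*If $\beta(0)$ is any distribution, then $\beta(t)$ is of Gevrey class 3 for $t>0$. For every $k$ and $t\ge t_0>0$,*
$$\|\beta(t)\|_{C^k}\le C_{\delta,k,t_0}\,e^{-\Gamma_\star t}\|\beta(0)\|_{H^{-k}} .$$

*(ii) The potential vanishes for $r>t+1$, and for $r\le t+1$*
$$|\psi|\le\frac Cr\,e^{-\Gamma_\star(t-r+1)}\sum_l\nu^{1/2}\big(\sqrt{a_l}+a_l/\nu\big)\|\beta_l(0)\|_{L^2}.$$

For $\Psi=\psi/\epsilon$, the weight in (ii) becomes $\nu^{1/2}(\hat r_l^{1/2}+\epsilon\hat r_l/\nu)$. This is $O(\nu^{3/2})$, uniformly in $\epsilon\le1$.

*Proof.* **Part (i).** Apply Theorem 5.1(i) with $R=R'=1$, so that $t_*=0$. The last two assertions follow from (3.2).

**Part (ii).** Work in one sector with $\beta(0)=1$. By (4.3), $c_f=-az/F$. So the Laplace transforms of $m_l$ and $r\psi$ are $iz/D$ and $-au(zr)/F$. Thus
$$r\psi=-\frac a{2\pi}\int_{\mathbb R}e^{-iz(t-r-1)}\frac{S\,k_r}{D^*}\,dz,\qquad k_r(z)=e^{-iz(r+1)}\frac{u(zr)}{u^*(z)}.$$
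The function $k_r$ is rational and bounded in the lower half plane. On $\mathbb R$ we have $|k_r|\le1$, because $N$ decreases with $|x|$. So $|k_r|\le1$ throughout the lower half plane.

Let $t\ge r+2$ and move the contour to $\operatorname{Im}z=-\sigma$. By (3.1), $|D^*(z_j)|\ge|z_j|y_j$. By (4.6) and Theorem 3.2(i), each residue contributes at most
$$C\frac a{|z_j|}e^{-y_j(t-r-1)}\le C\big(\sqrt a+a/\nu\big)e^{-\Gamma_\star(t-r-1)}.$$

Since $|m_l|\le1$, Plancherel's theorem gives $\int|z/D^*|^2dx\le\pi/\sigma$ on the line. Hence $\int|D^*|^{-1}dx\le\pi/\sigma$, and the line contributes at most
$$Ca\,\sigma^{-1}e^{-\sigma(t-r-1)}\le C(a/\nu)\,e^{-\Gamma_\star(t-r-2)}.$$
Here we used $\sigma\ge\nu^{1/3}/C$.

For $r-1\le t\le r+2$, note that $r\psi$ vanishes at radius $t+1$. Conservation of energy gives $\int|(r\psi)_r|^2dr\le a$. Hence $|r\psi|\le\sqrt{3a}$.

Finally, use $\Gamma_\star<3/2$ and $\|\beta_l\|_{L^\infty}\le\nu^{1/2}\|\beta_l\|_{L^2}$, and sum over $l$. ∎

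## 6. Multiple Resonances; Proof of Proposition 3.1

Put $z=is$, $L=l(l+1)$, $\Lambda(s)=-G(is)$ and $d=s^2+a\Lambda$. Up to a constant factor, $u(is)=e^{-s}s^{-l}\theta(s)$. Here $\theta$ is a real monic polynomial of degree $l$, and $\theta'(0)=\theta(0)$ for $l\ge1$. The resonances correspond to the $l+2$ roots of the polynomial $\theta d$. We have
$$\Lambda=s+l+1-s\theta'/\theta,\qquad s\Lambda'=\Lambda^2-\Lambda-L-s^2,$$
the second identity being Bessel's equation.

A multiple zero of $\Lambda$ would satisfy $s^2=-L$. Then $z$ would be real, which is impossible because $\operatorname{Im}n>0$ on $\mathbb R\setminus\{0\}$ and $G(0)\neq0$. So the zeros of $G$ are simple.

The equation for $\Lambda$ also gives
$$sd'=Q-\Big(1+\frac{2s^2}a\Big)d+\frac{d^2}a,\qquad Q=\frac{s^4}a+(3-a)s^2-aL.\tag{6.1}$$
A multiple zero of $d$ is therefore a zero of $Q$. As a quadratic in $s^2$, $Q$ has real roots. Since resonances are not real, a multiple zero must be $s=-y$ with $y>0$. With $\lambda=y^2/a=-\Lambda(-y)$, the equation $Q(-y)=0$ reads
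$$\lambda^2+3\lambda=y^2+L.\tag{6.2}$$

At this point,
$$Q'=2s\Big(\lambda+\frac L\lambda\Big)\ne0,\qquad \frac{sQ''}{Q'}=\frac{5\lambda^2+L}{\lambda^2+L}.$$
Insert $d=d_0(s+y)^2+d_1(s+y)^3+\cdots$ in (6.1). This gives $d_0\ne0$ and
$$3y\,\frac{d_1}{d_0}=2\lambda+3-\frac{5\lambda^2+L}{\lambda^2+L}.$$
Also $\theta'/\theta=1-(l+1+\lambda)/y$ at $s=-y$. Let $s_1,\dots,s_l$ be the other roots of $\theta d$. Then
$$3y\sum_k\frac1{-y-s_k}=3y\Big(\frac{\theta'}\theta+\frac{d_1}{d_0}\Big)=3(y-l)-\lambda-1-\frac{4\lambda^2}{\lambda^2+L}.$$

Suppose that $y=\Gamma_l$ and $l\ge2$. Then $\operatorname{Re}s_k\le-y$ for all $k$, so the left side is nonnegative:
$$3(y-l)\ge\lambda+1+\frac{4\lambda^2}{\lambda^2+L}.\tag{6.3}$$
We now use (6.2) and (6.3) alternately.

- By (6.3), $y>l$. Then (6.2) gives $\lambda>l$.
- Now (6.3) gives $3(y-l)>2+1+\frac85$, so $y>l+\frac32$. Then (6.2) gives $\lambda>l+1$.
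- Now (6.3) gives $3(y-l)>3+1+2$, so $y>l+2$.

On the other hand, the logarithmic derivative of $\theta d$ at $0$ equals $1$. It is the sum of $-1/s$ over the $l+2$ roots, and each of these has modulus at most $1/y$. Hence $y\le l+2$, a contradiction.

For $l=2$ we have $\theta d=s^2(s^2+3s+3)+a(s^3+4s^2+9s+9)$. In the variable $q=s+\frac32$ this is $q^4+k_1q^3+k_2q^2+k_3q+k_4$, with
$$k_1=a-3,\qquad k_2=3-\frac a2,\qquad k_3=\frac{15a-9}4 .$$
If all roots had $\operatorname{Re}q\le0$, the Routh–Hurwitz conditions would give $k_1\ge0$ and $k_1k_2\ge k_3$. But $a\ge3$ implies $k_3\ge9$, while $k_1k_2\le\frac98$. So $\Gamma_2<3/2$. ∎

## 7. Resonances Near the Real Axis; Proof of Theorem 3.2

It suffices to show that every sequence of pairs $(l,a)$ has a subsequence along which the conclusions hold with a single constant. In this section and the next, constants may depend on the sequence. We may assume that $l$ is constant or that $l\to\infty$.

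### 7.1. Fixed degree

For $l=1$ take $\sigma=2$. Otherwise assume $a\to a_\infty\in[0,\infty]$. Continuity of the roots of a polynomial gives three possibilities.

- If $0<a_\infty<\infty$, the resonances converge to those for $a_\infty$.
- If $a_\infty=\infty$, then $l+1$ of them converge to the zeros of $G$. The last has imaginary part tending to $-\infty$, since the roots of $\theta d$ sum to $-a-L/2$.
- If $a_\infty=0$, then $l$ of them converge to the zeros of $u$. The other two are asymptotic to $\pm\sqrt{a(l+1)}$.

In the third case choose $\sigma$ small. In the first two, choose $\sigma$ slightly larger than $\lim\Gamma_l$ if $l\ge2$, and choose $\sigma\in(\frac32,2)$ if $l=0$. We arrange that the line $\operatorname{Im}z=-\sigma$ avoids the limits of the resonances and the zeros of $u$.

Part (i) now follows from Proposition 3.1, and from the formula $D=z^2+a(iz-1)$ when $l=0$.

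For (ii), note that
$$|S|=\Big|e^{-2iz}\prod\frac{z-\bar z_j}{z-z_j}\Big|,$$
with the product over all resonances of degree $l$. Each factor is bounded on the line, and so are $u^*/u$ and $u/u^*$.

Part (iii) follows from $J(Rz)\ge e^{-2Ry}$ and $R\le\sqrt{R^2-1}+1$.

### 7.2. Large degree

Write $\mu\nu/a=\tan\vartheta$, and assume $\vartheta\to\vartheta_\infty\in[0,\frac\pi2]$. By symmetry we consider only $\operatorname{Re}z\ge0$.

**Step 1: The turning point.** We have $F=az\big(u'+(z/a-1/z)u\big)$. Put $z=\nu+\mu w$. By (B.1), a positive multiple of $F$ converges locally uniformly in $w$ to
$$A_\infty=\cos\vartheta_\infty\,A'+\sin\vartheta_\infty\,A,\qquad A(w)=\operatorname{Ai}(-w)-i\operatorname{Bi}(-w).$$
This limit has the following properties.

- It has no real zeros, because $\operatorname{Im}(\bar AA')=1/\pi$ on $\mathbb R$. By Hurwitz's theorem it has no zeros in the upper half plane either.
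- Its zeros are simple. Indeed $A''=-wA$, so a multiple zero would satisfy $\sin^2\vartheta_\infty+w\cos^2\vartheta_\infty=0$, which has no nonreal solution.
- It has a zero. Otherwise Hadamard's theorem would make it the exponential of a linear function, whereas it grows superexponentially as $w\to-\infty$.

Choose $K$ so that $A_\infty$ has a zero with $\operatorname{Im}w>-K$, and so that neither $A$ nor $A_\infty$ vanishes on $\operatorname{Im}w=-K$. Put $\sigma=K\mu$. Next choose $M$ large, with no zero of $A_\infty$ on $\operatorname{Re}w=\pm M$. Finally take $l$ large. The $O$-terms below are uniform in $M$.

In the part $|\operatorname{Re}z-\nu|\le M\mu$ of the strip, Hurwitz's theorem gives a fixed positive number of simple resonances. Their distances from each other and from the boundary of this rectangle are at least $c\mu$. In particular $\sigma\ge\Gamma_l$. The bounds in (ii) hold on the lower edge of the rectangle, because $A_\infty$, $A$ and $A^*$ do not vanish there.

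**Step 2: The region $\operatorname{Re}z\ge\nu+M\mu$.** By (B.2) and Cauchy's estimate,
$$G/z=i\chi'\,(1+O(M^{-3/2})),\qquad G^*/z=-i\chi'\,(1+O(M^{-3/2})).$$
The arguments of $z$ and $\chi'$ are $O(1/M)$ in this part of the strip. So the two terms of $D/z=z+aG/z$ are nearly perpendicular, and
$$|D/z|\asymp|z|+a|\chi'|\asymp|D^*/z| .$$
There are no resonances here. Also, (B.2) gives
$$|u^*/u|(z)\asymp e^{-2\operatorname{Im}\chi(\bar z)}\le1.\tag{7.1}$$
This proves (ii) in this region.

**Step 3: The region $0\le\operatorname{Re}z\le\nu-M\mu$.** Let $p=\sqrt{\nu^2-z^2}$. In this part of the strip, $|p|\ge c\sqrt M\mu^2$ and $\arg p=O(1/M)$. By (B.3) and (B.4),
$$\frac{u^*}u=-1+O(M^{-3/2}),\qquad G=-p\,(1+O(M^{-3/2})),\qquad\frac{D'}z=2+\frac ap(1+O(M^{-3/2})).$$
So the derivative of $D$ with respect to $z^2$ has positive real part.

The map $z\mapsto z^2$ sends our rectangle onto a convex set, namely the intersection of a half plane with the interiors of two parabolas. Hence $D$ is injective on the rectangle, and it has at most one zero there, which is simple. At such a zero,
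$$z^2=ap\,(1+O(M^{-3/2})).\tag{7.2}$$
Thus $|\arg z|\le\pi/8$ and $|z|\ge c\min\{\nu,\sqrt{a\nu}\}$. The bound on the argument separates this zero from the mirror images $-\bar z_k$. With Step 1, this gives the counting and separation statements in (i).

It remains to bound $D^*/D$ on the lower edge. The Wronskian gives $D-D^*=2iaz/N$, and (3.1) gives $|D^*(z)|\ge a|z|\operatorname{Im}n(\bar z)$. Hence
$$\Big|\frac D{D^*}-1\Big|\le\frac{2|u^*/u|(z)}{J(\bar z)}\le\frac4{J(z_0)},\qquad z_0=\nu-M\mu+i\sigma,$$
where the last step uses Lemma A.1(ii).

Restrict the Poisson integral in Lemma A.1(iii) to $[\nu+M\mu,\nu+2M\mu]$. This gives $\operatorname{Im}n(z_0)\ge c/(\mu\sqrt M)$. By (B.3), $|u(z_0)|^2\ge c\mu M^{-1/2}e^{cM^{3/2}}$, with $c$ independent of $M$. So $J(z_0)\ge8$ for large $M$, and $|D^*/D|\le2$. This completes the proof of (i) and (ii).

**Step 4: Part (iii).** Let $x\ge X:=\nu+M\mu$ and $y>0$. The interval $[x+y,\infty)$ has Poisson mass $\frac14$, so Lemma A.1(iii) gives
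$$\operatorname{Im}n(z)\ge\tfrac14\sqrt{1-\nu^2/(x+y)^2}\ge c|\chi'(z)| .$$
With (B.2), this gives $J(z)\ge ce^{-2\operatorname{Im}\chi(z)}$.

For $b\ge0$ and complex $w$ we have $\operatorname{Re}\sqrt{b+w}\le\sqrt b+\operatorname{Re}\sqrt w$. Taking $b=R^2-1$, we get
$$\operatorname{Im}\chi(Rz)=\int_0^y\operatorname{Re}\sqrt{R^2-\frac{\nu^2}{(x+i\tau)^2}}\,d\tau\le y\sqrt{R^2-1}+\operatorname{Im}\chi(z).$$
Therefore
$$J(Rz)\ge ce^{-2y\sqrt{R^2-1}}\,e^{-2\operatorname{Im}\chi(z)}\qquad(x\ge X).\tag{7.3}$$
Together with (7.1), this proves the first inequality of (iii) for $x\ge X$.

For $|x|\le X$ and $0<y\le\sigma$, we have $\operatorname{Im}\chi(X+iy)\le C$. By Lemma A.1(ii) and (7.3),
$$J(Rz)\ge J(R(X+iy))\ge ce^{-2y\sqrt{R^2-1}}.$$
This covers the rest of the line, by (ii), and all resonances in the strip. ∎

## 8. The Longest-Lived Mode of Each Degree; Proof of Theorem 3.3

We argue along the subsequences of Section 7. On the real axis, $\operatorname{Im}D=ax/N$.

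We use the following consequence of Rouché's theorem. Suppose that $x_1>0$ and $\operatorname{Re}D(x_1)=0$. Suppose also that $D'=k(1+o(1))$, with $k>0$, on a disc about $x_1$ whose radius is much larger than $|D(x_1)|/k$. Then $D$ has a zero at
$$x_1-(1+o(1))\frac{iax_1}{kN(x_1)}.\tag{8.1}$$

**Fixed $l$ and $a_\infty>0$.** Both sides of (i) have positive finite limits.

**Fixed $l$ and $a_\infty=0$.** Here $x_1\sim\sqrt{a(l+1)}$, $k=2x_1$ and $N(x_1)\asymp x_1^{-2l}$. By (8.1), $\Gamma_l\asymp a^{l+1}$. Since $e^{2\alpha}\sim4\nu/a$, the right side of (i) has the same order.

**$l\to\infty$ and $\vartheta_\infty<\pi/2$.** Here $\alpha\le\nu/a\le C/\mu$, so the right side of (i) is comparable to $\mu$. A zero satisfying (7.2) would have $|p|\le2\nu^2/a\le C\mu^2$, which is impossible for large $M$. So Step 1 of Section 7.2 gives $\Gamma_l\asymp\mu$.

**$l\to\infty$ and $\vartheta_\infty=\pi/2$.** Since $\tan\vartheta=\frac\mu2\sinh2\alpha$, this is exactly the case $\nu T^3\to\infty$. Put $x_0=\nu/\cosh\alpha$ and $p_0=\nu T$. Then $p(x_0)=p_0$ and $x_0^2=ap_0$.

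The disc $|z-x_0|\le2x_0/p_0$ has radius $o(\mu)$. On it, $z\sim x_0$, $p\sim p_0$ and $\nu^2/|p|^3\to0$. By (B.4),
$$D'\sim k:=x_0\frac{1+T^2}{T^2}\ \text{ on the disc},\qquad D(x_0)=\frac a{T^2}\Big(\frac12-T^2+o(1)\Big).$$
So $\operatorname{Re}D$ vanishes at
$$x_1=x_0+\frac{x_0}{p_0}\Big(\frac{T^2-\frac12}{1+T^2}+o(1)\Big).$$
The exponent $\eta$ in (B.3) satisfies $\eta(x_0)=\nu(\alpha-T)$ and $\eta'=-p/z$. Hence
$$N(x_1)\sim\frac{x_0}{p_0}\exp\Big(2\nu(\alpha-T)-\frac{2T^2-1}{1+T^2}\Big).$$

It follows that $ax_1/(kN(x_1))$ is asymptotic to the expression in (ii). Since $\alpha-T\ge T^3/3$, this quantity is $o(x_0/p_0)$. So (8.1) applies.

By Section 7.2, all resonances other than this zero and its mirror image have distance at least $c\mu$ from $\mathbb R$. This proves (ii), and also (i) in this case.

Finally, $\Gamma_l\to0$ is possible only in the second and fourth cases, and the second case applies equally to $l=0$. In both we have located the two exceptional resonances and shown that $y_1=o(|z_1|)$. This proves (iii). ∎

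## Appendix A. Hankel Functions

We use the following classical formulas [3, §§10.49–10.51]:
$$u_l'=u_{l-1}-\frac lzu_l,\qquad u_{l+1}+u_{l-1}=\frac{2l+1}zu_l,\qquad u'u^*-u(u^*)'=2i,$$
$$N(z)=\sum_{k=0}^l4^{-k}\binom{2k}k\frac{(l+k)!}{(l-k)!}\,z^{-2k}.$$

**Lemma A.1.** *Let $y\ge0$ and $z\ne0$.*

*(i) We have*
$$J(z)=e^{-2y}+\frac y{|z|^2}\sum_{k=0}^{l-1}(2k+1)|u_k(z)|^2 .$$
*In particular $J\ge e^{-2y}$, $u\ne0$ and $\operatorname{Im}n>0$.*

*(ii) For fixed $y$, $J$ is even in $x$ and nonincreasing in $|x|$.*

*(iii) For $y>0$, $\operatorname{Im}n$ is the Poisson integral of $1/N$. For $x\ge\nu$ we have $1/N(x)\ge\sqrt{1-\nu^2/x^2}$.*

*Proof.* Part (i) follows from the three-term recurrence by induction on $l$.

By (i), the rational function $e^{-iz}u_k$ has no zeros in the upper half plane, and its modulus tends to $1$ at infinity. So $\log|e^{-iz}u_k|$ is the Poisson integral of $\log|u_k(x)|$. By the formula for $N$, this boundary function is even and nonincreasing in $|x|$. The Poisson integral preserves both properties, and (ii) follows.

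The rational function $n$ is bounded in the upper half plane, and $\operatorname{Im}n=1/N$ on $\mathbb R$. This gives the first claim in (iii). The second follows from $(l+k)!/(l-k)!\le\nu^{2k}$ and the binomial series. ∎

## Appendix B. Asymptotic Expansions of Special Functions

Define $\zeta(w)$ by
$$\tfrac23\zeta^{3/2}=\log\frac{1+\sqrt{1-w^2}}w-\sqrt{1-w^2},$$
and let $\xi=e^{2\pi i/3}\nu^{2/3}\zeta$, with $|\arg\xi|\le\pi$. Olver's theorem ([9]; see also [3, §10.20]) gives, uniformly for $|\arg w|\le3\pi/4$ as $\nu\to\infty$,
$$H^{(1)}_\nu(\nu w)=\frac{2e^{-\pi i/3}}{\nu^{1/3}}\Big(\frac{4\zeta}{1-w^2}\Big)^{1/4}\Big[\operatorname{Ai}(\xi)+O\Big(\frac{|e^{-\frac23\xi^{3/2}}|}{\nu\,(1+|\xi|^{1/4})}\Big)\Big].$$
Recall that $u=\sqrt{\pi z/2}\,H_\nu^{(1)}$. For $|\arg\xi|\le5\pi/6$ and $|\xi|\ge c$, we also have
$$\operatorname{Ai}(\xi)=\frac{e^{-\frac23\xi^{3/2}}}{2\sqrt\pi\,\xi^{1/4}}\big(1+O(|\xi|^{-3/2})\big).$$
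These facts yield the following three standard forms.

**Near the turning point.** Locally uniformly in $w$,
$$u(\nu+\mu w)=\sqrt{\pi\mu}\,\big(\operatorname{Ai}(-w)-i\operatorname{Bi}(-w)+o(1)\big).\tag{B.1}$$

**To the right.** Let $\chi(z)=\int_\nu^z\sqrt{1-\nu^2/k^2}\,dk$. For $\operatorname{Re}z\ge\nu+\mu$ we have $|\arg\chi|\le3\pi/4$, and so $|\arg\xi|\le5\pi/6$. Hence
$$u=e^{-i\pi/4}(\chi')^{-1/2}e^{i\chi}\Big(1+O\big(\nu^{1/2}|z-\nu|^{-3/2}+\nu^{-1}\big)\Big).\tag{B.2}$$

**To the left.** Let $p=\sqrt{\nu^2-z^2}$ and $\eta=\nu\log\frac{\nu+p}z-p$. Consider the region
$$\nu-|\operatorname{Re}z|\ge\mu,\qquad|\operatorname{Im}z|\le c_0(\nu-|\operatorname{Re}z|),$$
where $c_0$ is a small absolute constant. In its right half, $|\arg\eta|\le\pi/4$ and $\operatorname{Re}\eta\ge c|p|^3/\nu^2$. This follows from the expansions of $\eta$ at $z=0$ and $z=\nu$ and its positivity between these points. Hence
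$$u=-i(z/p)^{1/2}e^\eta(1+\mathcal E),\qquad \mathcal E=O(\nu^2/|p|^3).\tag{B.3}$$

The prefactor equals $-iz^{-l}p^{-1/2}(\nu+p)^\nu e^{-p}$, so $\mathcal E$ is holomorphic at $0$. By symmetry, the bound on $\mathcal E$ holds in the whole region.

We have $G=zu'/u-1$. Apply Cauchy's estimates to $\mathcal E$ on discs of radius comparable to $\nu-|\operatorname{Re}z|\asymp|p|^2/\nu$. Where $\nu^2/|p|^3$ is small and $|\operatorname{Im}z|\le\frac{c_0}2(\nu-|\operatorname{Re}z|)$, this gives
$$G=-p-1+\frac{\nu^2}{2p^2}+O\Big(\frac{\nu^4}{|p|^5}\Big),\qquad \frac{G'}z=\frac1p\Big(1+O\Big(\frac{\nu^2}{|p|^3}\Big)\Big).\tag{B.4}$$
Near $z=0$, the division by $z$ is justified by $G'(0)=0$ and the maximum principle.
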